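\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{result*}{Result}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}

\title{A short construction of the optimal feedback\\ for Brownian particles with occupation costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Béthencourt, Catellier and Tanré solved a control problem for Brownian particles whose costs depend on their occupation measure: the optimal feedback is the gradient of an explicit function, and the optimal trajectory has a Gibbs law. We give a short proof of their theorem. One shift of the Brownian path shows both that the gradient exists and that it is the mean velocity of the particles under the Gibbs measure. The theorems of Lévy and Girsanov do the rest. The proof uses no Itô formula on the space of measures, no partial differential equation, no martingale representation and no Malliavin calculus, and it applies to costs which are only Lipschitz.\\[3pt]
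\textit{Keywords:} Stochastic optimal control, Occupation measure, Gibbs measure, Föllmer drift, Girsanov theorem.\\[3pt]
\textit{MSC2020 AMS classification: 93E20, 60H10, 60J65}
\end{abstract}

\section{Introduction}

This note is about steering $n$ Brownian particles in $\R^d$ up to a time $T>0$, when the cost depends on how long they have stayed in each region. Let $B=(B^1,\dots,B^n)$ be a standard Brownian motion in $(\R^d)^n$ on a probability space $(\Omega,\mathcal{F},\PP)$, with completed natural filtration $\mathbb{F}=(\mathcal{F}_t)_{t\in[0,T]}$. We take $\mathcal{F}=\mathcal{F}_T$. The state space is $\E=\mathscr{M}_c^d\times(\R^d)^n$, where $\mathscr{M}_c^d$ is the set of compactly supported finite measures on $\R^d$, with the topology of weak convergence. We write $\mathcal{C}_T$ for the space of continuous paths $w:[0,T]\to(\R^d)^n$, with the uniform norm, and
\[
 \theta_s(w)=\sum_{k=1}^n\int_0^s\delta_{w_r^k}\,\dr r
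\]
for the occupation measure of $w$ at time $s$. Given $f,g:\E\to\R$, a time $t\in[0,T]$ and a measure $\nu\in\mathscr{M}_c^d$, the cost of following $w$ during the remaining time $T-t$ is
\[
 \Psi_{t,\nu}(w)=g\big(\nu+\theta_{T-t}(w),w_{T-t}\big)+\int_0^{T-t}f\big(\nu+\theta_s(w),w_s\big)\,\dr s .
\]
Let $\mathcal{A}$ be the set of $\mathbb{F}$-progressively measurable processes $\alpha$ in $(\R^d)^n$ such that $\int_0^T|\alpha_s|\,\dr s<\infty$ almost surely. For an initial state $(\nu,x)\in\E$, the problem is to minimize over $\mathcal{A}$ the quantity
\begin{equation}\label{eq:problem}
 J(\alpha)=\EE\Big[\Psi_{0,\nu}(X^\alpha)+\frac12\int_0^T|\alpha_s|^2\,\dr s\Big],
 \qquad X_t^\alpha=x+\int_0^t\alpha_s\,\dr s+B_t .
\end{equation}
It was posed and solved by Béthencourt, Catellier and Tanré \cite{BCT}, in terms of the functions
\begin{equation}\label{eq:c}
 c(t,\nu,x)=-\log\EE\big[\e^{-\Psi_{t,\nu}(x+B)}\big]
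 \qquad\text{and}\qquad
 \alpha^*=-\nabla_x c .
\end{equation}
We reprove their main theorem \cite[Theorem 20]{BCT}, under weaker hypotheses. Here is an informal version; the precise statements are Theorem~\ref{thm:main} and Propositions~\ref{prop:key} and~\ref{prop:value}.

\begin{result*}
If $f$ and $g$ are Lipschitz, then $\alpha^*$ is well defined, bounded and continuous on $[0,T)\times\E$. The equation
\[
 X_t^*=x+\int_0^t\alpha^*(s,\mu_s^*,X_s^*)\,\dr s+W_t,\qquad \mu_t^*=\nu+\theta_t(X^*),
\]
driven by a Brownian motion $W$, has a weak solution whose law is the Gibbs measure with energy $\Psi_{0,\nu}$. The expected cost of this solution is $c(0,\nu,x)=\inf_{\mathcal{A}}J$.
\end{result*}

The idea is the following. Moving the starting point by $v$ costs the same, up to $O(\eps|v|)$, as pushing the particles at velocity $v/\eps$ during the time interval $[0,\eps]$, because the two paths coincide after time $\eps$. The push is an explicit change of measure. Expanding it to first order in $v$ gives
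\begin{equation}\label{eq:idea}
 \alpha^*(t,\nu,x)=\frac1\eps\,\frac{\EE\big[B_\eps\,\e^{-\Psi_{t,\nu}(x+B)}\big]}{\EE\big[\e^{-\Psi_{t,\nu}(x+B)}\big]}+O(\eps).
\end{equation}
This computation proves that $\alpha^*$ exists, that it is continuous, and that it is the drift of the particles under the Gibbs measure. It does so without differentiating $f$ or $g$.

We now compare this argument with earlier work. The proof in \cite{BCT} goes through the Hamilton-Jacobi-Bellman equation. It establishes a chain rule and an Itô formula for occupation measures, close to those of Tissot-Daguette \cite{TD}, and then a Feynman-Kac formula, for which $\e^{-c}$ must be differentiated once in $t$, once in $\nu$ and twice in $x$; see \cite[Propositions 6, 9, 15 and 19]{BCT}. These results are of independent interest, and we neither use nor recover them. For problems without the linear-quadratic structure, we refer to the viscosity theory of Soner, Tissot-Daguette and Zhang \cite{STZ}.

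A shorter route is available from the general theory on Wiener space. Föllmer \cite{Fol} showed that a law with finite relative entropy is that of a Brownian motion with a drift, and that the entropy is the mean energy of this drift. Lehec \cite[Theorem 2 and Lemma 3]{Leh} and Bierkens and Kappen \cite[Section 3.2]{BK} express the drift through the Clark-Ocone formula. To reach the theorem in this way, one proves that $\e^{-\Psi_{0,\nu}}$ is Malliavin differentiable, computes its derivative, applies the Clark-Ocone formula (which rests on martingale representation), and identifies the outcome with $\alpha^*$ by differentiating $c$. Here \eqref{eq:idea} replaces all these steps. The need for second derivatives can also be removed with the $\mathbb{C}^{0,1}$ functional Itô formula of Bouchard, Loeper and Tan \cite{BLT}, but that formula takes the regularity of the gradient as a hypothesis.

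The ingredients of our proof are classical. Trading a change of initial point for a drift is the device behind the formulas of Bismut \cite{Bis} and Elworthy and Li \cite{EL}; see Jazaerli and Saporito \cite{JS} for path-dependent functionals. The description of a drift as a mean forward velocity is due to Nelson \cite{Nel}, and was proved for laws of finite entropy in \cite[Proposition 2.5]{Fol}; see also \cite[Section 3.1]{BK}. Roelly and Zessin \cite{RZ} recognize diffusions through an integration by parts formula on path space. Our contribution is to observe that, for occupation costs, the first two ideas meet in the uniform estimate \eqref{eq:idea}, and that this estimate suffices to construct the optimal trajectory. Finally, the equality $\inf_{\mathcal{A}}J=c(0,\nu,x)$ is an instance of the Boué-Dupuis formula \cite{BD,Ust}, and is quoted as such in \cite{BCT}. We include a proof along the usual lines, so that this formula is not needed either.

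\subsection*{Plan of the paper}

Section~\ref{sec:costs} states our assumption and checks that it is weaker than that of \cite{BCT}. Section~\ref{sec:gibbs} recalls the two classical theorems that we use and proves \eqref{eq:idea}, see Proposition~\ref{prop:key}. Section~\ref{sec:control} deduces Theorem~\ref{thm:main}, and then treats two complements: the value of the problem and the continuity of $\alpha^*$ at time $T$. Section~\ref{sec:application} returns to the example of \cite{BCT}, the volume of the sausage.

\section{Costs on the space of measures}\label{sec:costs}

\subsection{The Lipschitz assumption}

For $\nu,\nu'\in\mathscr{M}_c^d$ of the same mass, let $\mathcal{W}(\nu,\nu')$ be the supremum of $\int\psi\,\dr(\nu-\nu')$ over all $1$-Lipschitz functions $\psi:\R^d\to\R$. The following assumption is in force in Sections~\ref{sec:costs} to~\ref{sec:control}.

\begin{assumption}\label{ass:lip}
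The functions $f,g:\E\to\R$ are continuous. There is a constant $L$ such that, for $h\in\{f,g\}$, all $x,x'\in(\R^d)^n$ and all $\nu,\nu'\in\mathscr{M}_c^d$ of the same mass,
\[
 |h(\nu,x)-h(\nu',x')|\le L\big(\mathcal{W}(\nu,\nu')+|x-x'|\big).
\]
\end{assumption}

\begin{remark}\label{rem:CF}
In \cite[Theorem 20]{BCT}, $f$ and $g$ belong to a class $\mathrm{C}_F(\E)$ of functions with bounded and jointly continuous derivatives \cite[Definitions 1 and 12]{BCT}. The definition of $h\in\mathrm{C}_F(\E)$ requires, among other things, that $h$ be continuous in $\nu$, that $\nabla_xh$ be bounded and continuous, and that
\[
 h(\nu,x)-h(\nu',x)=\int_0^1\int_{\R^d}\delta_\mu h\big(\lambda\nu+(1-\lambda)\nu',x\big)(y)\,(\nu-\nu')(\dr y)\,\dr\lambda
\]
for a function $\delta_\mu h$ whose gradient in $y$ is bounded. For equal masses, the inner integral is at most $\|\nabla_y\delta_\mu h\|_\infty\mathcal{W}(\nu,\nu')$ in absolute value. Moreover, $h$ is Lipschitz in $x$ uniformly in $\nu$, and hence jointly continuous. So the hypotheses of \cite{BCT} imply Assumption~\ref{ass:lip}.
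\end{remark}

\subsection{Perturbing a path}

We set $K=L(1+\sqrt n+\sqrt n\,T)$ and $\Lambda=L+KT$.

\begin{proposition}\label{prop:path}
Let $w,\eta\in\mathcal{C}_T$, $t\in[0,T]$ and $\nu\in\mathscr{M}_c^d$. With $\tau=T-t$ and $\mu=\nu+\theta_\tau(w)$,
\begin{equation}\label{eq:path}
 \Psi_{t,\nu}(w+\eta)-\Psi_{t,\nu}(w)=g(\mu,w_\tau+\eta_\tau)-g(\mu,w_\tau)+R,
 \qquad |R|\le K\int_0^\tau|\eta_s|\,\dr s .
\end{equation}
In particular, $\Psi_{t,\nu}$ is $\Lambda$-Lipschitz on $\mathcal{C}_T$.
\end{proposition}

\begin{proof}
Let $I=\int_0^\tau|\eta_s|\,\dr s$. For $s\le\tau$, the definition of $\mathcal{W}$ gives
\[
 \mathcal{W}\big(\nu+\theta_s(w+\eta),\nu+\theta_s(w)\big)\le\sum_{k=1}^n\int_0^s|\eta_r^k|\,\dr r\le\sqrt n\,I .
\]
Hence the change of the measure in $g$ contributes at most $L\sqrt n\,I$ to $|R|$, and the change of the running cost contributes at most $L\sqrt n\,TI+LI$.
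\end{proof}

The map $(s,\nu,w)\mapsto(\nu+\theta_s(w),w_s)$ is continuous, so $\Psi_{t,\nu}(w)$ is continuous in $(t,\nu,w)$. Viewing $x$ as a constant path, we also have
\begin{equation}\label{eq:dom}
 |\Psi_{t,\nu}(x+B)|\le|\Psi_{t,\nu}(x)|+\Lambda\|B\|_\infty ,
\end{equation}
and $\|B\|_\infty$ has exponential moments of all orders. By dominated convergence, $c$ is finite and continuous on $[0,T]\times\E$.

\section{Stochastic calculus and Gibbs measures}\label{sec:gibbs}

\subsection{Two classical theorems}

Besides the basic properties of Brownian motion and of the Itô integral, we use the following two facts \cite[Chapter 3, Theorems 3.16 and 5.1, Corollary 5.13]{KS}. In both, $\QQ$ is a probability equivalent to $\PP$, and the filtration is $\mathbb{F}$.

\paragraph{Lévy's theorem.} A continuous $\QQ$-martingale in $\R^{nd}$ which starts at $0$, and whose matrix of brackets at time $t$ is $t\,\mathrm{Id}$, is a $\QQ$-Brownian motion.

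\paragraph{Girsanov's theorem.} If $W$ is a $\QQ$-Brownian motion and $a$ is bounded and progressively measurable, then
\[
 \mathcal{E}(a,W)=\exp\Big(\int_0^Ta_s\cdot\dr W_s-\frac12\int_0^T|a_s|^2\,\dr s\Big)
\]
has mean $1$ under $\QQ$, and $W-\int_0^\cdot a_s\,\dr s$ is a Brownian motion under $\mathcal{E}(a,W)\cdot\QQ$.

\subsection{The gradient as a mean velocity}

For $z=(t,\nu,x)\in[0,T]\times\E$ and $\eps\in(0,T]$, we define a Gibbs probability measure and a mean velocity by
\[
 \QQ_z=\e^{c(z)-\Psi_{t,\nu}(x+B)}\cdot\PP
 \qquad\text{and}\qquad
 m_\eps(z)=\frac1\eps\,\EE_{\QQ_z}[B_\eps].
\]
By \eqref{eq:dom}, $\|B\|_\infty$ has exponential moments of all orders under $\QQ_z$, and $m_\eps$ is continuous.

\begin{proposition}\label{prop:key}
On $[0,T)\times\E$, the function $c$ is differentiable in $x$, and $\alpha^*=-\nabla_xc$ is continuous and bounded by $\Lambda$. Moreover,
\begin{equation}\label{eq:key}
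 |\alpha^*(t,\nu,x)-m_\eps(t,\nu,x)|\le K\eps\qquad\text{whenever }0<\eps\le T-t .
\end{equation}
\end{proposition}

\begin{proof}
Fix $z=(t,\nu,x)$ and $0<\eps\le T-t$, and let $\rho_s=\min(s/\eps,1)$. For $v\in(\R^d)^n$, the paths $x+v+B$ and $x+\rho v+B$ differ by at most $|v|$ on $[0,\eps]$ and coincide on $[\eps,T]$. By \eqref{eq:path},
\[
 |\Psi_{t,\nu}(x+v+B)-\Psi_{t,\nu}(x+\rho v+B)|\le K\eps|v| .
\]
Girsanov's theorem, for the deterministic drift $\eps^{-1}v\mathbf{1}_{[0,\eps]}$, gives
\[
 \EE\big[\e^{c(z)-\Psi_{t,\nu}(x+\rho v+B)}\big]=\EE_{\QQ_z}\big[\e^{v\cdot B_\eps/\eps-|v|^2/(2\eps)}\big].
\]
Combining the two displays and taking logarithms, we obtain
\[
 \Big|c(z)-c(t,\nu,x+v)-\log\EE_{\QQ_z}\big[\e^{v\cdot B_\eps/\eps-|v|^2/(2\eps)}\big]\Big|\le K\eps|v| .
\]
As $v\to0$, the logarithm is $v\cdot m_\eps(z)+o(|v|)$. Therefore
\begin{equation}\label{eq:limsup}
 \limsup_{v\to0}\frac{|c(z)-c(t,\nu,x+v)-v\cdot m_\eps(z)|}{|v|}\le K\eps .
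\end{equation}
Comparing \eqref{eq:limsup} for two values $\eps,\eps'$ yields $|m_\eps(z)-m_{\eps'}(z)|\le K(\eps+\eps')$. So $m_\eps(z)$ has a limit $m_0(z)$ as $\eps\to0$, and $|m_0(z)-m_\eps(z)|\le K\eps$. With $m_0$ in place of $m_\eps$, the left side of \eqref{eq:limsup} is at most $2K\eps$ for all small $\eps$, hence zero. This means that $c$ is differentiable in $x$ with $\alpha^*=m_0$, and \eqref{eq:key} follows.

By \eqref{eq:key}, $\alpha^*$ is a locally uniform limit of continuous functions, so it is continuous. Finally, $c$ is $\Lambda$-Lipschitz in $x$ because $\Psi_{t,\nu}$ is $\Lambda$-Lipschitz, so $|\alpha^*|\le\Lambda$.
\end{proof}

\section{Solution of the control problem}\label{sec:control}

In this section the initial state $(\nu,x)\in\E$ is arbitrary, and $\alpha^{k,*}=-\nabla_{x^k}c$ is the $k$-th block of $\alpha^*$.

\paragraph{The optimal trajectory.} It is the uncontrolled path itself, seen under the Gibbs measure.

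\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass:lip}, there exist a filtered probability space, with probability $\QQ$, and on it $n$ independent $d$-dimensional Brownian motions $W^1,\dots,W^n$ for this filtration and an adapted process $(\mu_t^*,X_t^*)_{t\in[0,T]}$, such that for all $t\in[0,T]$ and $1\le k\le n$,
\begin{equation}\label{eq:sde}
 X_t^{k,*}=x^k+\int_0^t\alpha^{k,*}(s,\mu_s^*,X_s^*)\,\dr s+W_t^k,
 \qquad \mu_t^*=\nu+\sum_{j=1}^n\int_0^t\delta_{X_s^{j,*}}\,\dr s .
\end{equation}
The law of $X^*$ is given, for bounded measurable $\mathrm{F}:\mathcal{C}_T\to\R$, by
\begin{equation}\label{eq:law}
 \EE_\QQ[\mathrm{F}(X^*)]=\mathcal{Z}^{-1}\,\EE\big[\mathrm{F}(x+B)\,\e^{-\Psi_{0,\nu}(x+B)}\big],
 \qquad \mathcal{Z}=\EE\big[\e^{-\Psi_{0,\nu}(x+B)}\big],
\end{equation}
and its expected cost is
\begin{equation}\label{eq:cost}
 \EE_\QQ\Big[g(\mu_T^*,X_T^*)+\int_0^Tf(\mu_s^*,X_s^*)\,\dr s+\frac12\sum_{k=1}^n\int_0^T|\alpha^{k,*}(s,\mu_s^*,X_s^*)|^2\,\dr s\Big]=c(0,\nu,x).
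\end{equation}
\end{theorem}

\begin{remark}
By Remark~\ref{rem:CF}, this contains \cite[Theorem 20]{BCT}. The other hypotheses made there ($f$ bounded, $g$ bounded from above, and an integrability condition on $\e^{-g}$) are not needed.
\end{remark}

\begin{proof}
On $(\Omega,\mathcal{F},\mathbb{F})$, we take $\QQ=\QQ_{(0,\nu,x)}$, $X^*=x+B$ and $\mu_t^*=\nu+\theta_t(X^*)$. We set
\[
 a_t=\alpha^*(t,\mu_t^*,X_t^*)\ \text{ for }t<T,\qquad a_T=0,\qquad W_t=B_t-\int_0^ta_s\,\dr s .
\]
By Proposition~\ref{prop:key}, the adapted process $a$ is bounded, and continuous on $[0,T)$. The identities \eqref{eq:sde} and \eqref{eq:law} hold by construction. It remains to show that $W$ is a $\QQ$-Brownian motion and that \eqref{eq:cost} holds.

\medskip\noindent
\textit{Step 1: conditional increments.} Let $0\le t<t+\eps\le T$ and $\tilde B_s=B_{t+s}-B_t$ for $s\le T-t$. Since $\mu_{t+s}^*=\mu_t^*+\theta_s(X_t^*+\tilde B)$, we have
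\[
 \Psi_{0,\nu}(X^*)=\int_0^tf(\mu_s^*,X_s^*)\,\dr s+\Psi_{t,\mu_t^*}(X_t^*+\tilde B).
\]
The integral is $\mathcal{F}_t$-measurable, so it cancels in Bayes' formula. Under $\PP$, the process $\tilde B$ is a Brownian motion independent of $\mathcal{F}_t$. Hence
\begin{equation}\label{eq:bayes}
 \EE_\QQ[B_{t+\eps}-B_t\mid\mathcal{F}_t]
 =\frac{\EE\big[\tilde B_\eps\exp\big(-\Psi_{t,\mu_t^*}(X_t^*+\tilde B)\big)\bigm|\mathcal{F}_t\big]}
       {\EE\big[\exp\big(-\Psi_{t,\mu_t^*}(X_t^*+\tilde B)\big)\bigm|\mathcal{F}_t\big]}
 =\eps\,m_\eps(t,\mu_t^*,X_t^*).
\end{equation}

\medskip\noindent
\textit{Step 2: $W$ is a Brownian motion.} Fix $s<T$ and $A\in\mathcal{F}_s$. The function $\phi(t)=\EE_\QQ[\mathbf{1}_AW_t]$ is continuous on $[s,T]$. For $t\in[s,T)$, by \eqref{eq:bayes}, \eqref{eq:key} and bounded convergence,
\[
 \frac{\phi(t+\eps)-\phi(t)}{\eps}
 =\EE_\QQ\Big[\mathbf{1}_A\Big(m_\eps(t,\mu_t^*,X_t^*)-\frac1\eps\int_t^{t+\eps}a_r\,\dr r\Big)\Big]
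 \longrightarrow0\qquad\text{as }\eps\downarrow0 .
\]
A continuous function whose right derivative vanishes everywhere is constant, so $W$ is a continuous $\QQ$-martingale. Its brackets are limits in probability of sums of products of increments. Since $\QQ$ is equivalent to $\PP$ and $W-B$ has Lipschitz paths, they are those of $B$ under $\PP$. By Lévy's theorem, $W=(W^1,\dots,W^n)$ is a $\QQ$-Brownian motion in $(\R^d)^n$.

\medskip\noindent
\textit{Step 3: the cost.} By Girsanov's theorem, $B=W+\int_0^\cdot a_s\,\dr s$ is a Brownian motion under $\mathcal{E}(-a,W)\cdot\QQ$. It is also one under the equivalent probability $\PP$, and it generates $\mathcal{F}$ up to null sets. Therefore
\begin{equation}\label{eq:density}
 \mathcal{E}(-a,W)\cdot\QQ=\PP .
\end{equation}
By the definition of $\QQ$, this says that $\mathcal{E}(-a,W)\,\e^{c(0,\nu,x)-\Psi_{0,\nu}(X^*)}=1$ almost surely, that is,
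\[
 \Psi_{0,\nu}(X^*)+\frac12\int_0^T|a_s|^2\,\dr s=c(0,\nu,x)-\int_0^Ta_s\cdot\dr W_s .
\]
As $a$ is bounded, the stochastic integral has mean zero under $\QQ$, which proves \eqref{eq:cost}.
\end{proof}

The informal statement in the introduction of \cite{BCT} makes two further assertions: the cost \eqref{eq:cost} is the infimum of \eqref{eq:problem}, and $\alpha^*$ is continuous up to time $T$. We prove both.

\paragraph{The value of the problem.} The argument is the standard one for the Boué-Dupuis formula \cite{BD,Ust}. One inequality is Jensen's. For the other, we delay the feedback so as to obtain controls in $\mathcal{A}$.

\begin{proposition}\label{prop:value}
We have $\inf_{\alpha\in\mathcal{A}}J(\alpha)=c(0,\nu,x)$.
\end{proposition}

\begin{proof}
Let $\Phi(w)=\Psi_{0,\nu}(x+w)$. Since $\Phi$ is $\Lambda$-Lipschitz, the integrand in \eqref{eq:problem} is at least $\Phi(B)-\Lambda^2T+\frac14\int_0^T|\alpha_s|^2\,\dr s$. So $J(\alpha)$ is well defined, and equals $+\infty$ unless $\EE\int_0^T|\alpha_s|^2\,\dr s<\infty$. In the latter case, $J(\alpha\mathbf{1}_{\{|\alpha|\le p\}})\to J(\alpha)$ as $p\to\infty$. It is thus enough to consider bounded $\alpha$. Then $Y=B+\int_0^\cdot\alpha_s\,\dr s$ is a Brownian motion under $\PP^\alpha=\mathcal{E}(-\alpha,B)\cdot\PP$, and Jensen's inequality gives
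\[
 \e^{-c(0,\nu,x)}=\EE\big[\mathcal{E}(-\alpha,B)\,\e^{-\Phi(Y)}\big]\ge\e^{-J(\alpha)} .
\]

For the converse, let $b_s^\eps(w)=\alpha^*\big(s-\eps,\nu+\theta_{s-\eps}(x+w),x+w_{s-\eps}\big)$ if $s\ge\eps$, and $b_s^\eps(w)=0$ otherwise. The equation $Y=B+\int_0^\cdot b_s^\eps(Y)\,\dr s$ defines an $\mathbb{F}$-adapted process, successively on $[0,\eps]$, $[\eps,2\eps]$, and so on. Thus $\alpha^\eps=b^\eps(Y)$ is a bounded element of $\mathcal{A}$. We have $\PP=\mathcal{E}(b^\eps(Y),Y)\cdot\PP^{\alpha^\eps}$, and $Y$ is a Brownian motion under $\PP^{\alpha^\eps}$, so
\[
 J(\alpha^\eps)=\EE\Big[\mathcal{E}(b^\eps(B),B)\Big(\Phi(B)+\frac12\int_0^T|b_s^\eps(B)|^2\,\dr s\Big)\Big].
\]
With the notation of the previous proof, $b_s^\eps(B)=a_{s-\eps}$ for $s\ge\eps$, and this tends boundedly to $a_s$ for $0<s<T$ as $\eps\to0$. By the Itô isometry, the variable under the expectation converges in probability. It is bounded in $\mathrm{L}^2$, by \eqref{eq:dom} and the bound $\EE[\mathcal{E}(b^\eps(B),B)^4]\le\e^{6\Lambda^2T}$. Hence
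\[
 J(\alpha^\eps)\longrightarrow\EE\Big[\mathcal{E}(a,B)\Big(\Phi(B)+\frac12\int_0^T|a_s|^2\,\dr s\Big)\Big].
\]
By \eqref{eq:density}, $\mathcal{E}(a,B)=\mathcal{E}(-a,W)^{-1}=\dr\QQ/\dr\PP$. So the limit is $c(0,\nu,x)$, by \eqref{eq:cost}.
\end{proof}

\paragraph{The terminal time.} Since $c(T,\cdot)=g$, the feedback is defined at time $T$ only if $g$ is differentiable in $x$. The condition below holds under the hypotheses of \cite{BCT}, see Remark~\ref{rem:CF}.

\begin{proposition}\label{prop:terminal}
If $\nabla_xg$ exists and is continuous on $\E$, then $\alpha^*$ is continuous on $[0,T]\times\E$.
\end{proposition}

\begin{proof}
Let $z=(t,\nu,x)\in[0,T]\times\E$, $\mu=\nu+\theta_{T-t}(x+B)$ and $\xi=x+B_{T-t}$. Applying \eqref{eq:path} to $w=x+B$ and to the constant path $\eta=v$, we get
\[
 \Big|c(z)-c(t,\nu,x+v)-\log\EE_{\QQ_z}\big[\e^{g(\mu,\xi)-g(\mu,\xi+v)}\big]\Big|\le K(T-t)|v| .
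\]
As $|\nabla_xg|\le L$, we may differentiate at $v=0$ under the expectation, which yields
\[
 \big|\alpha^*(z)+\EE_{\QQ_z}[\nabla_xg(\mu,\xi)]\big|\le K(T-t).
\]
By \eqref{eq:dom} and dominated convergence, the last expectation is continuous in $z$ on $[0,T]\times\E$. So $\alpha^*$ is continuous at each point of $\{T\}\times\E$. The other points are covered by Proposition~\ref{prop:key}.
\end{proof}

\section{Application: the smoothed volume of the sausage}\label{sec:application}

To make the particles sweep a large volume, \cite[Section 5]{BCT} takes $f=0$ and terminal costs of the form
\[
 g(\nu)=-\int_{\R^d}\big(1-\e^{-\varphi*\nu(u)}\big)\,\dr u ,
\]
where $\varphi\ge0$ is radial, compactly supported and of class $\mathrm{C}^2$. For these costs, our assumption can be checked without computing any derivative of $g$.

\begin{proposition}
If $\varphi\ge0$ is compactly supported and of class $\mathrm{C}^1$, then $f=0$ and $g$ satisfy Assumption~\ref{ass:lip} with $L=\|\nabla\varphi\|_{\mathrm{L}^1}$. Hence all the results of Section~\ref{sec:control} apply.
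\end{proposition}

\begin{proof}
Let $\sigma$ be the sign of $\varphi*\nu-\varphi*\nu'$ and $\psi(y)=\int\sigma(u)\varphi(u-y)\,\dr u$. Then
\[
 |g(\nu)-g(\nu')|\le\|\varphi*\nu-\varphi*\nu'\|_{\mathrm{L}^1}=\int_{\R^d}\psi\,\dr(\nu-\nu').
\]
Since $|\nabla\psi|\le L$, this is at most $L\mathcal{W}(\nu,\nu')$ when the masses agree. If $\nu_j\to\nu$ weakly, the nonnegative functions $\varphi*\nu_j$ converge pointwise to $\varphi*\nu$, and their integrals converge to its integral. By Scheffé's lemma they converge in $\mathrm{L}^1$, so $g$ is continuous. Finally $\nabla_xg=0$, so Proposition~\ref{prop:terminal} applies too.
\end{proof}

\end{document}
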